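\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bze}{\boldsymbol{\zeta}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
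\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Doubly connected V-states: all radii and all stable modes]{Doubly Connected V-States for Completely Monotone Kernels: All Radii and All Stable Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rotating patches near an annulus for active scalar equations with completely monotone kernels. We prove that $m$-fold symmetric V-states bifurcate at both roots of the dispersion relation whenever these are real and distinct. This holds for every inner radius, every $m$, and every strength of singularity for which the dispersion relation is defined. For the gSQG equation in its full range and for the QGSW equation, in any radial domain, we find the exact threshold for these modes and obtain analytic curves of analytic patches. An example shows that, for general kernels, the bifurcating patches may be forced to have more than $m$-fold symmetry.
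\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns rigidly rotating solutions of the active scalar equation
\begin{equation}\label{eq:ASE}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=(\partial_2\psi,-\partial_1\psi),\qquad
\psi(t,\bx)=\int_{\bD}K(\bx,\by)\,\omega(t,\by)\,\dd\by .
\end{equation}
The fluid domain $\bD\subset\RR^2\simeq\CC$ is radial. It is either $\{R_-<|\bx|<R_+\}$ with $0<R_-<1$, or $\{|\bx|<R_+\}$, in which case we put $R_-=0$. In both cases $1<R_+\leqslant\infty$. The kernel has the form
\[
K(\bx,\by)=K_0(|\bx-\by|)+K_1(\bx,\by)
\]
and is subject to four assumptions.
\begin{enumerate}[label=$(\mathbf{A}\arabic*)$,ref=$\mathbf{A}\arabic*$]
\item\label{A1} \emph{Complete monotonicity}: $-K_0'(t)=\int_0^\infty e^{-tx}\dd\mu(x)$ for $t>0$, where $\mu$ is a nonzero non-negative measure on $[0,\infty)$.
\item\label{A2} \emph{Integrability}: $\int_0^1|K_0(t)|\,t^2\,\dd t<\infty$.
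\item\label{A3} \emph{Regularity}: $K_1\in C^k_{\mathrm{loc}}(\bD^2)$ for an integer $k\geqslant3$.
\item\label{A4} \emph{Symmetry}: $K_1(\bx,\by)=K_1(\by,\bx)=K_1(O\bx,O\by)$ for every orthogonal matrix $O$.
\end{enumerate}
This framework is due to Hmidi, L. Xue and Z. Xue \cite{HXXa,HXXb}. They take $k\geqslant4$ and, in place of \eqref{A2}, the stronger condition
\begin{equation}\label{eq:oldA2}
\int_0^1|K_0(t)|\,t^{-\alpha+\alpha^2}\dd t<\infty\quad\text{for some }\alpha\in(0,1).
\end{equation}
For $K_0(t)=t^{-\beta}$, condition \eqref{eq:oldA2} means $\beta<1$, whereas \eqref{A2} means $\beta<3$. The main examples are the following, with the Dirichlet Laplacian when $\bD\neq\RR^2$.
\begin{itemize}
\item \emph{The 2D Euler equation}: $\psi=(-\Delta)^{-1}\omega$ and $K_0(t)=-\frac1{2\pi}\log t$.
\item \emph{The generalized surface quasi-geostrophic (gSQG) equation}: $\psi=(-\Delta)^{-1+\frac\beta2}\omega$ and $K_0(t)=c_\beta t^{-\beta}$, with $0<\beta<2$. The SQG equation is the case $\beta=1$.
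\item \emph{The quasi-geostrophic shallow-water (QGSW) equation}: $\psi=(-\Delta+\varepsilon^2)^{-1}\omega$ and $K_0(t)=\frac1{2\pi}\mathbf K_0(\varepsilon t)$. We write $\mathbf I_n,\mathbf K_n$ for the modified Bessel functions.
\end{itemize}

A \emph{V-state} is a solution $\omega(t)=\mathbf 1_{e^{i\Omega t}D}$, and it is \emph{$m$-fold symmetric} if $e^{2\pi i/m}D=D$. For the Euler equation, simply connected V-states other than Kirchhoff's ellipses were found numerically by Deem and Zabusky \cite{DZ78} and constructed by Burbea \cite{Bur82}; see \cite{HMV13,CCG16b,HMW20} for their regularity and global continuation. The gSQG equation was treated by Hassainia and Hmidi \cite{HH15} for $\beta<1$ and by Castro, C\'ordoba and G\'omez-Serrano \cite{CCG16} for $\beta\geqslant1$. The QGSW equation was treated by Dritschel, Hmidi and Renault \cite{DHR19}, and general kernels in \cite{HXXa}.

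Doubly connected V-states near the annulus $D_b\triangleq\{b<|\bx|<1\}$ were obtained for the Euler equation by de la Hoz, Hmidi, Mateu and Verdera \cite{FHMV16} in the plane, and then in discs \cite{DHHM} and annular domains \cite{HXXb}. Degenerate cases are studied in \cite{HM16,WXZ22}. For large symmetry in the plane, they were constructed by de la Hoz, Hassainia and Hmidi \cite{FHH16} for the gSQG equation with $\beta<1$, by Renault \cite{Ren17} for $\beta=1$, and by Roulley \cite{Rou23} for the QGSW equation. The last two papers also prove analyticity of the boundary. Stationary patches are found in \cite{Gom19,BGR26} by using the radius or the model as bifurcation parameter. Recent surveys are \cite{Gar26,Hmi26}.

To describe the general theory, fix $b\in(R_-,1)$ and put $\rho_1\triangleq b$, $\rho_2\triangleq1$. We parametrize the inner and outer boundaries of $D$ by
\begin{equation}\label{eq:param}
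z_j(\theta)=R_j(\theta)e^{i\theta},\qquad R_j\triangleq\sqrt{\rho_j^2+2r_j},\qquad \theta\in\TT\triangleq\RR/2\pi\ZZ,\quad j=1,2 .
\end{equation}
As in \cite{HXXb}, $\br=(r_1,r_2)$ has mean zero, so the two enclosed areas are fixed. V-states are the zeros of a functional $F(\Omega,\br)$ given in \eqref{eq:F}. Its linearization at $\br=\mathbf0$ is governed, on the $n$-th Fourier mode, by the matrix
\begin{equation}\label{eq:Mn}
M_n\triangleq\begin{pmatrix}A_n&-\Lambda_n\\ \Lambda_n&B_n\end{pmatrix},\qquad
\begin{aligned}
A_n&\triangleq b^{-1}\widetilde\lambda_1-\Theta_n(b)-\mathsf c_1+p_n^{11},\\
B_n&\triangleq\Theta_n(1)-b\widetilde\lambda_1-\mathsf c_2-p_n^{22},\\
\Lambda_n&\triangleq\widetilde\lambda_n+p_n^{12},
\end{aligned}
\end{equation}
where
\begin{align*}
\Theta_n(\rho)&\triangleq\int_\TT K_0\big(2\rho|\sin\tfrac\eta2|\big)(\cos\eta-\cos n\eta)\,\dd\eta,&
\widetilde\lambda_n&\triangleq\int_\TT K_0(|1-be^{i\eta}|)\cos n\eta\,\dd\eta,\\
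p_n^{jl}&\triangleq\int_\TT K_1(\rho_j,\rho_le^{i\eta})\cos n\eta\,\dd\eta,&
\mathsf c_j&\triangleq\frac1{\rho_j}\int_{D_b}\partial_{x_1}K_1(\rho_j,\by)\,\dd\by .
\end{align*}
The dispersion polynomial, its discriminant and its roots are
\begin{equation}\label{eq:disp}
\begin{gathered}
P_n(\Omega)\triangleq(\Omega-A_n)(\Omega-B_n)+\Lambda_n^2,\\
\mathbf\Delta_n\triangleq(A_n-B_n)^2-4\Lambda_n^2,\qquad
\Omega_n^\pm\triangleq\tfrac12\big(A_n+B_n\pm\sqrt{\mathbf\Delta_n}\big).
\end{gathered}
\end{equation}
Following \cite{HXXb}, we call the mode $n$ \emph{stable} when $\mathbf\Delta_n>0$. Let $A_\infty,B_\infty$ be the limits of $A_n,B_n$. If $K_0\in L^1(0,1)$, they are the angular velocities of the fluid on the two circles, and we set $\cE\triangleq\{A_\infty,B_\infty\}$. Otherwise $A_\infty=-\infty$, $B_\infty=+\infty$, and we set $\cE\triangleq\emptyset$.

The main theorem of \cite{HXXb} assumes \eqref{eq:oldA2}, $k\geqslant 4$ and $A_\infty\neq B_\infty$. For all sufficiently large $m$, it provides two curves of $m$-fold symmetric V-states with $C^{2-\alpha}$ boundary, bifurcating at $\Omega_m^\pm$. Our aim is to remove the restrictions on the singularity, on the radius and on $m$.

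We look for $\br$ in a space $\bX_m$ of even, mean-zero, $\frac{2\pi}m$-periodic pairs, defined in Section \ref{subsec:spaces}. It depends on a choice of weight, and our results hold for every admissible choice. The largest of these spaces contains all such pairs of class $C^4$. One choice embeds in $C^{k-2}$, and if $K_1$ is real analytic another consists of real analytic functions.

\begin{definition}\label{def:bif}
A real number $\Omega_*$ is an \emph{$m$-fold bifurcation point} if $(\Omega_*,\mathbf0)$ is a limit in $\RR\times\bX_m$ of zeros of $F$ with $\br\neq\mathbf0$. It is \emph{simple} if, near $(\Omega_*,\mathbf0)$, these zeros are the points with $s\ne0$ of one continuous curve
\[
\Omega(s)=\Omega_*+o(1),\qquad \br(s)=s\,\bxi\cos m\theta+o(s),\qquad \bxi\in\RR^2\setminus\{0\}.
\]
In that case the rotations about the origin that preserve the patch form exactly the group $\ZZ_m$.
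\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $K$ satisfy \eqref{A1}--\eqref{A4}, and let $b\in(R_-,1)$ be arbitrary.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $m\geqslant1$ with $\mathbf\Delta_m>0$, both $\Omega_m^+$ and $\Omega_m^-$ are $m$-fold bifurcation points. The bifurcating V-states can be taken with $C^{k-2}$ boundary, and with real analytic boundary if $K_1$ is real analytic.
\item Let $\mathbf\Delta_m>0$ and $\Omega_*\in\{\Omega_m^+,\Omega_m^-\}\setminus\cE$. Then a continuum of nontrivial $m$-fold symmetric V-states emanates from $(\Omega_*,\mathbf0)$. It can be chosen to be a real analytic arc if $K_1$ is real analytic. If moreover $P_n(\Omega_*)\neq0$ for $n=2m,3m,\dots$, then $\Omega_*$ is simple.
\item There is $m_0$ such that, for all $m\geqslant m_0$, we have $\mathbf\Delta_m>0$ and both $\Omega_m^\pm$ are simple $m$-fold bifurcation points.
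\item For every $m\geqslant 1$, the points of $\cE$ are $m$-fold bifurcation points. Any other $m$-fold bifurcation point is a real root of $P_n$ for some $n\in m\NN^\star$.
\end{enumerate}
\end{theorem}

More can be said for the geophysical models. Let $G_\varepsilon$ be the Dirichlet Green function of $-\Delta+\varepsilon^2$ in $\bD$, and consider
\begin{equation}\label{eq:stieltjes}
K=\int_0^\infty G_\varepsilon\,\dd\nu(\varepsilon),\qquad
0<\int_0^\infty\frac{\log(2+\varepsilon^{-1})}{(1+\varepsilon)^3}\,\dd\nu(\varepsilon)<\infty,
\end{equation}
with $\nu$ a non-negative measure on $(0,\infty)$. The QGSW equation corresponds to a Dirac mass. The gSQG equation with $0<\beta<2$ corresponds to $\dd\nu=\frac2\pi\sin(\frac{\pi\beta}2)\,\varepsilon^{\beta-1}\dd\varepsilon$.

\begin{theorem}\label{thm:geo}
Let $\bD$ be the plane, a disc, an annulus or the exterior of a disc. Let $K$ be given by \eqref{eq:stieltjes} and let $b\in(R_-,1)$. Then \eqref{A1}--\eqref{A4} hold, $K_1$ is real analytic, and
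\[
m_*\triangleq\min\{n\geqslant2:\ B_n-A_n>2\Lambda_n\}
\]
is finite. For $m\geqslant2$, we have $\mathbf\Delta_m>0$ if and only if $m\geqslant m_*$. For every $m\geqslant m_*$, both $\Omega_m^\pm$ are simple $m$-fold bifurcation points, and the two curves are real analytic and consist of V-states with real analytic boundary. On $m\geqslant m_*$, the sequence $\Omega_m^+$ is strictly increasing and $\Omega_m^-$ is strictly decreasing.
\end{theorem}

The analogous threshold was known for the Euler equation \cite{FHMV16,DHHM,HXXb}. For the planar gSQG equation with $\beta<1$, essentially the condition $m\geqslant m_*$ appears in \cite{FHH16} as a sufficient one. In the disc, the QGSW equation and the gSQG equation with $\beta<1$ are treated in \cite{HXXb} for $m$ beyond an unspecified bound.

One might expect every stable mode of every kernel to produce patches with exactly $m$-fold symmetry. This is false, even for bounded convolution kernels.

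\begin{theorem}\label{thm:counter}
For every $m\geqslant1$ there are $a>0$ and $b\in(0,1)$ with the following property. For $\bD=\RR^2$ and $K(\bx,\by)=a^{-1}e^{-a|\bx-\by|}$, we have $\mathbf\Delta_m>0$ and $\Omega_m^+\notin\cE$, but every zero of $F$ close to $(\Omega_m^+,\mathbf0)$ in $\RR\times\bX_m$ is $2m$-fold symmetric. This remains true if $\br$ is not required to be even.
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\arabic*)]
\item Assumption \eqref{A2} cannot be weakened. Under \eqref{A1} the function $K_0$ is bounded below near $0$, so for $n\geqslant2$ the integral $\Theta_n$ is finite if and only if \eqref{A2} holds.
\item If $\int_0^1|K_0(t)|\,t\,\dd t<\infty$, as in the three models above, our V-states are distributional solutions of \eqref{eq:ASE}. For stronger singularities the integral defining $\psi$ diverges, and they are solutions of the contour equation.
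\item Radii with $A_\infty=B_\infty$ do occur; see Remark \ref{rem:degenerate}.
\item Theorem \ref{thm:main} leaves two local questions open. If $\Omega_m^\pm\in\cE$, we obtain a sequence of V-states but not a connected branch. We also do not decide whether a double root of $P_n$ is a bifurcation point. This depends on the nonlinear terms: for the Euler equation in conformal coordinates, both answers occur \cite{HM16}.
\end{enumerate}
\end{remark}

Let us describe the proofs. We work in a Wiener algebra whose weight is built from the kernel. Symmetrizing the contour integral shows that the nonlinear terms lose no more regularity than the linear one, and analyticity comes from the same estimate. Wiener algebras have long been used for interface problems, for instance by Duchon and Robert \cite{DR88}, and spaces adapted to the SQG symbol appear in \cite{CCG16,Ren17}.

The condition $A_\infty\ne B_\infty$ is not needed because the diagonal entries of $M_m,M_{2m},\dots$ stay at distance $cm^{-2}$ from $A_m$ and $B_m$, while the coupling is $O(m^{-3})$. Here we use a bound from \cite{HXXa}. For small $m$, several modes may share a root. We then pass to the highest such mode at which the root is simple, as is customary in equivariant bifurcation. In that symmetry class the total multiplicity is odd, and degree theory applies.

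Theorem \ref{thm:geo} rests on an energy identity for $\psi'/\rho$, which shows that one factor of $\mathbf\Delta_n$ is positive for all $n\geqslant2$. Theorem \ref{thm:counter} realizes the $1:2$ resonance with indefinite energy, a known obstruction to Lyapunov families in Hamiltonian systems \cite{Sch74}.

Section \ref{sec:boundary} treats the boundary equation and its linearization, and Section \ref{sec:spectral} the spectrum. Theorems \ref{thm:main}, \ref{thm:geo} and \ref{thm:counter} are proved in Sections \ref{sec:proof}, \ref{sec:appl} and \ref{sec:disc}. The Appendix states the results we borrow. Unless stated otherwise, the constants $c,C>0$ may depend on $K$, $b$ and the weight.

\section{Boundary equation and linearization}\label{sec:boundary}

\subsection{Boundary equation}
By \eqref{A1} we can write $K_0=E+\kappa$, where
\begin{equation}\label{eq:split}
E(t)\triangleq\mathrm{const}+\int_{[0,1]}\frac{e^{-tx}-1}{x}\,\dd\mu(x),\qquad
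\kappa(t)\triangleq\int_{(1,\infty)}e^{-tx}\,\frac{\dd\mu(x)}x .
\end{equation}
Integrands are extended by continuity at $x=0$. The function $E$ is entire. The function $\kappa$ is non-negative and non-increasing on $(0,\infty)$, and holomorphic for $\operatorname{Re}t>0$, with
\[
|\kappa(t)|\leqslant\kappa(\operatorname{Re}t),\qquad \int_0^1\kappa(t)\,t^2\,\dd t<\infty .
\]
A superscript $N$ will indicate that the integral defining $\kappa$ is restricted to $(1,N]$.

Suppose first that $\mu$ has compact support. Then $K$ is locally Lipschitz and the stream function $\psi$ of $\mathbf1_D$ is $C^1$. The patch rotates with velocity $\Omega$ exactly when $\psi+\frac\Omega2|\bx|^2$ is constant on each boundary curve. This reads $F_1=F_2=0$, with
\begin{equation}\label{eq:Psi}
F_j(\Omega,\br)=\partial_\theta\big(\Omega r_j+\Psi_j[\br]\big),\qquad
\Psi_j[\br](\theta)\triangleq\int_\TT\int_{R_1(\eta)}^{R_2(\eta)}K\big(z_j(\theta),\rho e^{i\eta}\big)\rho\,\dd\rho\,\dd\eta .
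\end{equation}
Applying the Gauss--Green formula to the convolution part gives
\begin{equation}\label{eq:F}
F_j(\Omega,\br)=\Omega r_j'-\sum_{l=1}^2(-1)^lI_{jl}[\br]+J_j[\br],
\end{equation}
where
\begin{align*}
I_{jl}[\br](\theta)&\triangleq\lim_{\delta\to0}\int_{\delta<|\eta|<\pi}K_0\big(|z_j(\theta)-z_l(\theta+\eta)|\big)\operatorname{Im}\big(\overline{z_j'(\theta)}\,z_l'(\theta+\eta)\big)\,\dd\eta,\\
J_j[\br](\theta)&\triangleq\partial_\theta\int_DK_1(z_j(\theta),\by)\,\dd\by .
\end{align*}
For general $\mu$ we take the contour equation \eqref{eq:F} as the definition of $F=(F_1,F_2)$.

We prove below that $F^N(\Omega,\br)\to F(\Omega,\br)$ uniformly on $\TT$. If $\int_0^1|K_0|\,t\,\dd t<\infty$, then $\psi^N\to\psi$ locally uniformly, so \eqref{eq:Psi} remains valid. In that case $\psi$ is continuous and belongs to $W^{1,1}_{\mathrm{loc}}$. An integration by parts in $D$ then shows that zeros of $F$ give distributional solutions of \eqref{eq:ASE}.

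\subsection{Function spaces and regularity}\label{subsec:spaces}
The \emph{admissible weights} are $\varpi_n=(1+|n|)^s$ with an integer $0\leqslant s\leqslant k-3$ and, if $K_1$ is real analytic, $\varpi_n=e^{\sigma|n|}$ with $\sigma>0$. Fix one of them, and set
\[
w_n\triangleq1+\int_0^1\kappa(t)\min\{1,n^2t^2\}\,\dd t,\qquad n\in\ZZ .
\]
Then $w_n\leqslant C(1+n^2)$ and $w_{n+l}\leqslant2w_nw_l$. The sequence $w_n$ is bounded if $K_0\in L^1(0,1)$, and tends to infinity otherwise. Let $\WW$ and $\XX$ be the spaces of complex functions on $\TT$ with the norms
\[
\|f\|\triangleq\sum_{n\in\ZZ}\varpi_n|\widehat f_n|,\qquad
\|f\|_\XX\triangleq\sum_{n\in\ZZ}(1+|n|)\,w_n\varpi_n|\widehat f_n| .
\]
They satisfy $\|fg\|\leqslant\|f\|\|g\|$ and $\|fg\|_\XX\leqslant2\|f\|_\XX\|g\|_\XX$. The translations $\tau_\eta f\triangleq f(\cdot+\eta)$ are isometric and strongly continuous on both.

We denote by $\widetilde\bX_m\subset\XX^2$ and $\widetilde\bY_m\subset\WW^2$ the subspaces of real, mean-zero, $\frac{2\pi}m$-periodic pairs. The even elements of $\widetilde\bX_m$ form $\bX_m$, and the odd elements of $\widetilde\bY_m$ form $\bY_m$.

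\begin{lemma}\label{lem:calculus}
For $0<t\leqslant2$, the map $q\mapsto K_0(t\sqrt{1+q})$ is holomorphic from $\{q\in\WW:\|q\|<\frac14\}$ to $\WW$. On this ball,
\begin{align*}
\big\|K_0(t\sqrt{1+q})\big\|&\leqslant C\big(1+\kappa(\tfrac t2)\big),\\
\big\|K_0(t\sqrt{1+q})-K_0(t\sqrt{1+\tilde q})\big\|&\leqslant C\big(1+\kappa(\tfrac t2)\big)\|q-\tilde q\| .
\end{align*}
The same bounds hold for $K_0^N$, and $K_0^N(t\sqrt{1+q})\to K_0(t\sqrt{1+q})$ in $\WW$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:calculus}]
For a complex number $|q|\leqslant\frac12$ we have $\operatorname{Re}\sqrt{1+q}\geqslant\frac12$, so $|K_0(t\sqrt{1+q})|\leqslant C+\kappa(\frac t2)$. By Cauchy's inequalities, the $l$-th Taylor coefficient in $q$ has modulus at most $2^l(C+\kappa(\frac t2))$. Summing the series in the algebra $\WW$ gives the bounds. The same argument applies to $K_0^N$. For $K_0-K_0^N$ it gives the majorant $2(\kappa-\kappa^N)(\frac t2)$, which tends to zero.
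\end{proof}

\begin{proposition}\label{prop:reg}
There is a ball $\mathbf B$ about $\mathbf 0$ in $\widetilde\bX_m$ such that $F:\RR\times\mathbf B\to\widetilde\bY_m$ is of class $C^1$. It is real analytic if $K_1$ is. It commutes with translations, sends even pairs to odd pairs, and satisfies $F(\Omega,\mathbf0)=\mathbf0$. Moreover, as $N\to\infty$,
\[
F^N(\Omega,\br)\to F(\Omega,\br),\qquad
\partial_\br F^N(\Omega,\mathbf0)\bh\to\partial_\br F(\Omega,\mathbf0)\bh\qquad\text{in }\widetilde\bY_m
\]
for all $\br\in\mathbf B$ and $\bh\in\widetilde\bX_m$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
In the first two steps $\br$ ranges over a small ball of the complex space $\XX^2$. Since $\XX$ is an algebra, $z_j=R_je^{i\theta}$ and $z_j^*\triangleq R_je^{-i\theta}$ are bounded holomorphic functions of $\br$ with values in $\XX$. For real $\br$ we have $z_j^*=\overline{z_j}$. We shall use a standard consequence of Cauchy's formula: a pointwise limit of uniformly bounded holomorphic maps between Banach spaces is holomorphic, and the directional derivatives converge.

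\smallskip
\noindent\textbf{Step 1: self-interaction.} We drop the index $j$. For $0<|\eta|\leqslant\pi$ set
\[
d_\eta\triangleq\frac{\tau_\eta-1}{2\sin\frac\eta2},\qquad
q_\eta\triangleq\rho^{-2}\,d_\eta z\,d_\eta z^*-1,\qquad
U_\eta\triangleq\frac{(z^*)'\,(\tau_\eta-1)z'-z'\,(\tau_\eta-1)(z^*)'}{2i}.
\]
For real $\br$, the integrand of $I_{jj}$ is $\mathcal K_\eta U_\eta$, where
\[
\mathcal K_\eta\triangleq K_0\big(2\rho|\sin\tfrac\eta2|\sqrt{1+q_\eta}\big).
\]
The operator $d_\eta$ has symbol $ie^{in\eta/2}\sin\frac{n\eta}2/\sin\frac\eta2$, of modulus at most $|n|$. Since $q_\eta=0$ at $\br=\mathbf0$, we get $\|q_\eta\|\leqslant C\|r\|_\XX<\frac14$, uniformly in $\eta$.

For $0<\eta\leqslant\pi$ and $p=0,1,2$, define
\[
S_p(\eta)\triangleq\sum_{n\neq0}|n|\varpi_n\big(|\widehat z_n|+|\widehat{z^*}_n|\big)\min\{1,|n|\eta\}^p .
\]
Then $S_0\leqslant C$, and $S_1^2\leqslant S_0S_2$ by the Cauchy--Schwarz inequality. The symbols of $d_\eta-d_{-\eta}$, $\tau_{\pm\eta}-1$ and $\tau_\eta+\tau_{-\eta}-2$ are bounded respectively by $2|n|\min\{1,|n|\eta\}$, $2\min\{1,|n|\eta\}$ and $4\min\{1,|n|\eta\}^2$. Therefore
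\[
\|q_\eta-q_{-\eta}\|+\|U_{-\eta}\|\leqslant CS_1(\eta),\qquad \|U_\eta+U_{-\eta}\|\leqslant CS_2(\eta).
\]
We now pair $\eta$ with $-\eta$:
\[
\mathcal K_\eta U_\eta+\mathcal K_{-\eta}U_{-\eta}
=\mathcal K_\eta(U_\eta+U_{-\eta})+(\mathcal K_{-\eta}-\mathcal K_\eta)U_{-\eta}.
\]
Lemma \ref{lem:calculus} and the inequality $\rho\sin\frac\eta2\geqslant\frac{b\eta}\pi$ yield
\begin{equation}\label{eq:major}
\|\mathcal K_\eta U_\eta+\mathcal K_{-\eta}U_{-\eta}\|\leqslant C\big(1+\kappa(\tfrac{b\eta}\pi)\big)S_2(\eta).
\end{equation}
A change of variables gives $\int_0^\pi(1+\kappa(\frac{b\eta}\pi))\min\{1,n^2\eta^2\}\,\dd\eta\leqslant Cw_n$. Hence the integral over $(0,\pi)$ of the right side of \eqref{eq:major} is at most $C(\|z\|_\XX+\|z^*\|_\XX)$.

It follows that the integrals over $\delta<|\eta|<\pi$, which are holomorphic in $\br$, are uniformly bounded and converge in $\WW$ as $\delta\to0$. Thus $I_{jj}$ is bounded and holomorphic with values in $\WW$. The majorant \eqref{eq:major} also serves for $K_0^N$. By dominated convergence, $I_{jj}^N\to I_{jj}$ pointwise and boundedly.

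\smallskip
\noindent\textbf{Step 2: interaction of the two curves.} For $j\neq l$ we write
\[
(z_j-\tau_\eta z_l)(z_j^*-\tau_\eta z_l^*)=t^2(1+q),\qquad t=|1-be^{i\eta}|\in[1-b,2].
\]
Here $\|q\|\leqslant C\|\br\|_{\XX^2}$. By Lemma \ref{lem:calculus}, the integrand of $I_{jl}$ is holomorphic with values in $\WW$, and is bounded uniformly in $\eta$ and $N$. So the conclusions of Step 1 hold for $I_{jl}$.

\smallskip
\noindent\textbf{Step 3: the regular part.} By \eqref{A4},
\[
J_j[\br]=\int_\TT\nabla_yH_j(r_j,\tau_\eta r_1,\tau_\eta r_2,\eta)\cdot(r_j',\tau_\eta r_1',\tau_\eta r_2')\,\dd\eta,
\]
where, for $y=(y_0,y_1,y_2)$ near the origin,
\[
H_j(y,\eta)\triangleq\int_{\sqrt{b^2+2y_1}}^{\sqrt{1+2y_2}}K_1\Big(\sqrt{\rho_j^2+2y_0},\,\rho e^{i\eta}\Big)\rho\,\dd\rho .
\]
If $\varpi_n=(1+|n|)^s$, then $\XX\hookrightarrow C^{s+1}(\TT)\hookrightarrow\WW$. Since $\nabla_yH_j$ is of class $C^{s+2}$, composition with it is a $C^1$ map on a small ball of $C^{s+1}(\TT)^3$, uniformly in $\eta$. As $\WW$ is an algebra, $J_j$ is $C^1$ with values in $\WW$.

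If $K_1$ is real analytic, then by compactness $\nabla_yH_j(\cdot,\eta)$ extends holomorphically to a fixed polydisc, continuously in $\eta$. Summing its Taylor series in $\WW$ shows that $J_j$ is analytic, for any admissible weight.

\smallskip
Finally, \eqref{eq:Psi} and \eqref{A4} show that $F^N$ has mean zero, has the stated symmetries, and vanishes at $\br=\mathbf0$. These properties pass to the limit.
\end{proof}

\subsection{Linearization}
Write $L_\Omega\triangleq\partial_\br F(\Omega,\mathbf0)$, extended complex linearly.

\begin{proposition}\label{prop:lin}
For $n\neq0$ and $\bxi\in\CC^2$, we have $L_\Omega(\bxi e^{in\theta})=in\,(\Omega-M_{|n|})\,\bxi\,e^{in\theta}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
The entries of $M_n^N$ converge to those of $M_n$, by \eqref{A2} and dominated convergence. By Proposition \ref{prop:reg} we may therefore assume that $\mu$ has compact support. The computation is then the one in \cite[Section 2]{HXXb}. Differentiating \eqref{eq:Psi} gives
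\begin{equation}\label{eq:dPsi}
\dd\Psi_j[\br]\bh=V_j[\br]\,h_j+\sum_{l=1}^2(-1)^l\int_\TT K\big(z_j(\theta),z_l(\eta)\big)h_l(\eta)\,\dd\eta,\qquad
V_j[\br]\triangleq\frac{\nabla\psi(z_j)\cdot e^{i\theta}}{R_j}.
\end{equation}
Put
\begin{equation}\label{eq:gn}
g_n(\rho,\rho')\triangleq\int_\TT K(\rho,\rho'e^{i\eta})\cos n\eta\,\dd\eta,\qquad
\lambda_n(\rho)\triangleq\int_\TT K_0\big(2\rho|\sin\tfrac\eta2|\big)\cos n\eta\,\dd\eta .
\end{equation}
At $\br=\mathbf0$, the integral operators in \eqref{eq:dPsi} have symbols $g_n(\rho_j,\rho_l)$. The Gauss--Green formula gives
\[
V_1[\mathbf0]=\lambda_1(b)-b^{-1}\widetilde\lambda_1+\mathsf c_1,\qquad
V_2[\mathbf0]=b\widetilde\lambda_1-\lambda_1(1)+\mathsf c_2 .
\]
Since $\Theta_n=\lambda_1-\lambda_n$, we obtain
\begin{equation}\label{eq:ABg}
A_n=-V_1[\mathbf0]+g_n(b,b),\qquad B_n=-V_2[\mathbf0]-g_n(1,1),\qquad \Lambda_n=g_n(b,1),
\end{equation}
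which is the claim.
\end{proof}

The formulas \eqref{eq:ABg} remain valid whenever $K_0\in L^1(0,1)$.

\section{Spectral study}\label{sec:spectral}

\subsection{Bounds on the spectral terms}

\begin{lemma}\label{lem:bounds}
For $n\geqslant1$ and $\rho\in\{b,1\}$,
\begin{gather}
\Theta_n(\rho)\geqslant cw_n-C,\label{eq:coercive}\\
\Theta_{n+1}(\rho)-\Theta_n(\rho)\geqslant\int_0^\infty\frac{(2n+1)\rho\,\dd\mu(x)}{(n^2+\rho^2x^2)((n+1)^2+\rho^2x^2)}\geqslant\frac c{n^3},\label{eq:gap}\\
|p_n^{11}|+|p_n^{22}|+|\Lambda_n|\leqslant Cn^{-3}.\label{eq:decay}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:bounds}]
Write $\cos\eta-\cos n\eta=(1-\cos n\eta)-(1-\cos\eta)$. By \eqref{eq:split} and $2\rho\sin\frac\eta2\leqslant\eta$,
\[
\Theta_n(\rho)\geqslant2\int_0^1\kappa(\eta)(1-\cos n\eta)\,\dd\eta-C .
\]
For every $t>0$,
\[
\int_0^t(1-\cos n\eta)\,\dd\eta=t\Big(1-\frac{\sin nt}{nt}\Big)\geqslant c\,t\min\{1,n^2t^2\}\geqslant c\int_0^t\min\{1,n^2\eta^2\}\,\dd\eta .
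\]
The superlevel sets of $\kappa$ in $(0,1)$ are intervals $(0,t)$. Integrating over the levels gives \eqref{eq:coercive}.

Since $\cos n\eta-\cos(n+1)\eta=O(\eta^2)$, assumption \eqref{A2} allows us to use Fubini's theorem in \eqref{eq:split}. With $\phi_n$ as in Lemma \ref{lem:HXX}, this gives
\[
\Theta_{n+1}(\rho)-\Theta_n(\rho)=\int_0^\infty\big(\phi_n(\rho x)-\phi_{n+1}(\rho x)\big)\frac{\dd\mu(x)}x .
\]
That lemma yields the first inequality in \eqref{eq:gap}. The second follows by restricting to a bounded interval of positive $\mu$-measure. Finally, the quantities in \eqref{eq:decay} are Fourier coefficients of $C^3$ functions.
\end{proof}

If $K_0\notin L^1(0,1)$, the lemma shows that $A_n\to-\infty$ and $B_n\to+\infty$. If $K_0\in L^1(0,1)$, then $A_\infty=-V_1[\mathbf0]$ and $B_\infty=-V_2[\mathbf0]$, by \eqref{eq:ABg} and the Riemann--Lebesgue lemma.

\begin{proposition}\label{prop:fred}
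Let $\Omega\in\RR\setminus\cE$. Then $\cN(\Omega)\triangleq\{n\geqslant1:P_n(\Omega)=0\}$ is finite. Moreover, $L_\Omega$ is an isomorphism between the subspaces of $\bX_m$ and $\bY_m$ on which the Fourier modes with $|n|\in\cN(\Omega)$ vanish. The same holds for $\widetilde\bX_m$ and $\widetilde\bY_m$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:fred}]
For large $n$, both $|\Omega-A_n|$ and $|\Omega-B_n|$ are at least $c_\Omega w_n$. This follows from $\Omega\notin\cE$ when $w_n$ is bounded, and from \eqref{eq:coercive} when $w_n\to\infty$. Since $\Lambda_n\to0$, the set $\cN(\Omega)$ is finite and
\[
|(\Omega-M_n)^{-1}|\leqslant C_\Omega\,w_n^{-1}\qquad\text{for }n\notin\cN(\Omega).
\]
The conclusion follows from Proposition \ref{prop:lin} and the definition of the norms.
\end{proof}

\subsection{Spectrum distribution}
We call $m$ \emph{nonresonant} if
\begin{equation}\label{eq:nonres}
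\mathbf\Delta_m>0,\qquad \Omega_m^\pm\notin\cE,\qquad P_n(\Omega_m^\pm)\neq0\quad\text{for all }n\geqslant2m .
\end{equation}

\begin{proposition}\label{prop:large}
For every $b\in(R_-,1)$, all sufficiently large $m$ are nonresonant.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Sum \eqref{eq:gap} from $m$ to $2m-1$, and use \eqref{eq:decay} and the monotonicity of $\Theta_n$. For large $m$ this gives
\begin{equation}\label{eq:sep1}
A_m-A_n\geqslant cm^{-2},\qquad B_n-B_m\geqslant cm^{-2},\qquad 2m\leqslant n\leqslant\infty .
\end{equation}
We claim that, for large $m$, we also have
\begin{equation}\label{eq:sep2}
|A_m-B_n|\geqslant cm^{-2},\qquad |A_n-B_m|\geqslant cm^{-2},\qquad m\leqslant n\leqslant\infty .
\end{equation}
This is clear if $A_\infty<B_\infty$. Otherwise both limits are finite, and \eqref{eq:sep1} shows that, for all large $n$,
\[
A_n-cn^{-2}\geqslant A_\infty\geqslant B_\infty\geqslant B_n+cn^{-2}.
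\]
This implies \eqref{eq:sep2}.

Taking $n=m$ in \eqref{eq:sep2} and using $\Lambda_m=O(m^{-3})$, we get $\mathbf\Delta_m>0$. A root $\Omega$ of $P_n$ satisfies $|\Omega-A_n||\Omega-B_n|=\Lambda_n^2$, so it lies within $Cn^{-3}$ of $\{A_n,B_n\}$. For $2m\leqslant n\leqslant\infty$, the sets $\{A_m,B_m\}$ and $\{A_n,B_n\}$ are at distance at least $cm^{-2}$. The last two conditions in \eqref{eq:nonres} follow for large $m$.
\end{proof}

The next criterion is an abstract version of the eigenvalue monotonicity in \cite{FHMV16,FHH16}.

\begin{lemma}\label{lem:mono}
Suppose that $A_n$ is strictly decreasing, $B_n$ is strictly increasing and $|\Lambda_n|$ is non-increasing. If $B_m-A_m>2|\Lambda_m|$, then $m$ is nonresonant, and $\Omega_n^-<\Omega_m^-<\Omega_m^+<\Omega_n^+$ for all $n>m$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:mono}]
Clearly $\mathbf\Delta_m>0$. A root $\Omega$ of $P_m$ satisfies $(\Omega-A_m)(B_m-\Omega)=\Lambda_m^2$. Hence $\Omega\in[A_m,B_m]\subset(A_\infty,B_\infty)$. For $n>m$ we then have $(\Omega-A_n)(B_n-\Omega)>\Lambda_m^2\geqslant\Lambda_n^2$, that is, $P_n(\Omega)<0$.
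\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove the assertions in the order (ii), (iii), (iv), (i), for an arbitrary admissible weight.

\smallskip
\noindent\textbf{(ii)} Suppose first that $\cN(\Omega_*)\cap m\NN^\star=\{m\}$. Since $\mathbf\Delta_m>0$, the number $\Omega_*$ is an algebraically simple eigenvalue of $M_m$. Let $\bxi$ be a real eigenvector; it does not belong to the range of $\Omega_*-M_m$.

By Propositions \ref{prop:lin} and \ref{prop:fred}, the kernel of $L_{\Omega_*}:\bX_m\to\bY_m$ is spanned by $\bxi\cos m\theta$. Its range consists of the pairs whose coefficient of $\sin m\theta$ lies in the range of $\Omega_*-M_m$. This is a closed hyperplane, and it does not contain
\[
\partial_\Omega L_\Omega(\bxi\cos m\theta)=-m\,\bxi\sin m\theta .
\]
By Proposition \ref{prop:reg} and Theorem \ref{thm:CR}, $\Omega_*$ is simple. The curve is real analytic if $K_1$ is.

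In general, $\cN(\Omega_*)$ is finite and contains $m$. We may therefore define
\[
m'\triangleq\max\{n\in\cN(\Omega_*)\cap m\NN^\star:\ \mathbf\Delta_n>0\},\qquad
\cN'\triangleq\cN(\Omega_*)\cap m'\NN^\star .
\]
If $n\in\cN'$ and $n\neq m'$, then $P_n$ has a real root and $\mathbf\Delta_n\leqslant0$, so $P_n(\Omega)=(\Omega-\Omega_*)^2$. On the other hand, $\Omega_*$ is a simple root of $P_{m'}$. Thus $\Omega_*$ is an eigenvalue of $M\triangleq\bigoplus_{n\in\cN'}M_n$ of odd algebraic multiplicity $2|\cN'|-1$.

We work in $\bX_{m'}\subset\bX_m$. Let $\Pi$ be the projection onto the modes $|n|\in\cN'$, which commutes with every $L_\Omega$. Write $\br=y+\varphi$ with $y=\Pi\br$. By Proposition \ref{prop:fred} and the implicit function theorem, near $(\Omega_*,\mathbf0)$ the equation $(1-\Pi)F=0$ is equivalent to $\varphi=\varphi(\Omega,y)$. The map $\varphi$ is $C^1$ and $\varphi(\Omega,0)=0$. Since $F(\Omega,\br)-L_\Omega\br$ is independent of $\Omega$, the remaining equation takes the form
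\[
\partial_\theta^{-1}\Pi F\big(\Omega,y+\varphi(\Omega,y)\big)=(\Omega-M)y+o(|y|)=0,
\]
with a remainder that is uniform in $\Omega$. Theorem \ref{thm:odd} provides a continuum of solutions issuing from $(\Omega_*,0)$, with $y\neq0$ elsewhere. If $K_1$ is real analytic, so are $\varphi$ and the reduced equation, and the same theorem provides an analytic arc. The map $(\Omega,y)\mapsto(\Omega,y+\varphi(\Omega,y))$ carries these sets to zeros of $F$.

\smallskip
\noindent\textbf{(iii)} This follows from (ii) and Proposition \ref{prop:large}.

\smallskip
\noindent\textbf{(iv)} Suppose that $\cE\neq\emptyset$. By (iii) and the isometric inclusion $\bX_n\subset\bX_m$, the numbers $\Omega_n^\pm$ are $m$-fold bifurcation points for all large $n\in m\NN^\star$. By \eqref{eq:disp}, $\Omega_n^+\to\max\cE$ and $\Omega_n^-\to\min\cE$. The set of $m$-fold bifurcation points is closed, so it contains $\cE$.

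If $\Omega_*\notin\cE$ and $\cN(\Omega_*)\cap m\NN^\star=\emptyset$, then $L_{\Omega_*}:\bX_m\to\bY_m$ is an isomorphism. The implicit function theorem then excludes bifurcation.

\smallskip
\noindent\textbf{(i)} Apply (ii) to a root outside $\cE$, and (iv) to a root in $\cE$. The weight $\varpi_n=(1+|n|)^{k-3}$ gives boundaries of class $C^{k-2}$. If $K_1$ is real analytic, the weight $\varpi_n=e^{|n|}$ gives real analytic boundaries.
\end{proof}

\section{Applications to geophysical flows}\label{sec:appl}

\subsection{The QGSW equation in a radial domain}

\begin{proposition}\label{prop:QGSW}
Let $K=G_\varepsilon$ with $\varepsilon>0$, and let $b\in(R_-,1)$. Then
\begin{gather}
A_{n+1}<A_n,\qquad B_{n+1}>B_n,\qquad 0<\Lambda_{n+1}<\Lambda_n\qquad\text{for }n\geqslant1,\label{eq:mono}\\
B_n-A_n+2\Lambda_n>0\qquad\text{for }n\geqslant2.\label{eq:key}
\end{gather}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:QGSW}]
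Let $\psi(\rho)$ be the stream function of $\mathbf1_{D_b}$ and put $v\triangleq\psi'/\rho$. Then \eqref{eq:ABg} holds with $V_j[\mathbf0]=v(\rho_j)$. By separation of variables, $g_n$ is the Dirichlet Green function on $(R_-,R_+)$ of
\[
-\partial_\rho(\rho\,\partial_\rho)+n^2\rho^{-1}+\varepsilon^2\rho .
\]
It is positive by the maximum principle. The resolvent identity gives
\[
g_n(\rho,\rho')-g_{n+1}(\rho,\rho')=(2n+1)\int_{R_-}^{R_+}g_n(\rho,t)\,g_{n+1}(t,\rho')\,\frac{\dd t}t>0,
\]
which proves \eqref{eq:mono}.

Let $n\geqslant2$, and extend $f\triangleq g_n(\cdot,b)-g_n(\cdot,1)$ by zero to $(0,\infty)$. This function is Lipschitz, is $O(\rho^n)$ at the origin, and decays exponentially. By \eqref{eq:ABg},
\begin{equation}\label{eq:key2}
B_n-A_n+2\Lambda_n=\big(v(b)-v(1)\big)-\big(f(b)-f(1)\big).
\end{equation}
Test the equation for $f$ against $f$. Since $n^2\geqslant4$ and $\int_0^\infty ff'\,\dd\rho=0$, we obtain
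\begin{equation}\label{eq:ff}
f(b)-f(1)=\int_0^\infty\Big((f')^2+\frac{n^2f^2}{\rho^2}+\varepsilon^2f^2\Big)\rho\,\dd\rho
\geqslant\int_0^\infty\Big(\Big(f'-\frac{2f}\rho\Big)^2+\varepsilon^2f^2\Big)\rho\,\dd\rho .
\end{equation}

\noindent\textbf{Step 1: an energy identity in the plane.}
Let $\psi_0$ be the stream function of $\mathbf1_{D_b}$ in $\RR^2$, and put $v_0\triangleq\psi_0'/\rho$. The function $v_0$ is Lipschitz on $[0,\infty)$ and decays exponentially, together with its derivative. It satisfies
\[
-\rho v_0'-2v_0+\varepsilon^2\psi_0=\mathbf1_{(b,1)} .
\]
In particular $v_0(0)=\frac{\varepsilon^2}2\psi_0(0)>0$. Differentiating, we find
\[
-(\rho v_0')'-2v_0'+\varepsilon^2\rho v_0=\delta_b-\delta_1 .
\]
Testing against $v_0$ and against $f$ gives
\begin{align}
v_0(b)-v_0(1)&=v_0(0)^2+\int_0^\infty\big((v_0')^2+\varepsilon^2v_0^2\big)\rho\,\dd\rho,\label{eq:vv}\\
f(b)-f(1)&=\int_0^\infty\Big(v_0'\Big(f'-\frac{2f}\rho\Big)+\varepsilon^2v_0f\Big)\rho\,\dd\rho.\label{eq:vf}
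\end{align}
Add \eqref{eq:ff} to \eqref{eq:vv} and subtract twice \eqref{eq:vf}. The result is
\begin{equation}\label{eq:square}
\begin{split}
&\big(v_0(b)-v_0(1)\big)-\big(f(b)-f(1)\big)\\
&\qquad\geqslant v_0(0)^2+\int_0^\infty\Big(\Big(v_0'-f'+\frac{2f}\rho\Big)^2+\varepsilon^2(v_0-f)^2\Big)\rho\,\dd\rho>0 .
\end{split}
\end{equation}

\noindent\textbf{Step 2: the effect of the boundary.}
Extend $\psi\geqslant0$ by zero outside $\bD$. Then, in $\RR^2$, the distribution $(-\Delta+\varepsilon^2)(\psi_0-\psi)$ is the measure with density $|\psi'|$ on $\partial\bD$. The potential of a uniform non-negative measure on a circle is a non-negative multiple of $\mathbf I_0(\varepsilon\rho)$ inside the circle, and of $\mathbf K_0(\varepsilon\rho)$ outside. Hence there are $a_\pm\geqslant0$ such that, in $\bD$,
\[
\psi=\psi_0-a_+\mathbf I_0(\varepsilon\rho)-a_-\mathbf K_0(\varepsilon\rho),\qquad
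v=v_0-a_+\varepsilon\,\frac{\mathbf I_1(\varepsilon\rho)}\rho+a_-\varepsilon\,\frac{\mathbf K_1(\varepsilon\rho)}\rho .
\]
The function $\mathbf I_1(t)/t$ increases and $\mathbf K_1(t)/t$ decreases. Therefore $v(b)-v(1)\geqslant v_0(b)-v_0(1)$. Together with \eqref{eq:key2} and \eqref{eq:square}, this proves \eqref{eq:key}.
\end{proof}

\subsection{The gSQG equation and other superpositions}

\begin{proof}[Proof of Theorem \ref{thm:geo}]
Write $G_\varepsilon(\bx,\by)=\frac1{2\pi}\mathbf K_0(\varepsilon|\bx-\by|)-\mathcal H_\varepsilon(\bx,\by)$, so that
\[
K_0(t)=\frac1{2\pi}\int_0^\infty\mathbf K_0(\varepsilon t)\,\dd\nu(\varepsilon),\qquad
K_1=-\int_0^\infty\mathcal H_\varepsilon\,\dd\nu(\varepsilon).
\]
For each fixed $d>0$, the behavior of $\mathbf K_0$ at $0$ and at infinity gives
\[
\mathbf K_0(\varepsilon d)+\int_0^1\mathbf K_0(\varepsilon t)\,t^2\,\dd t\leqslant C_d\,\frac{\log(2+\varepsilon^{-1})}{(1+\varepsilon)^3}.
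\]
So $K_0$ is finite and satisfies \eqref{A2}. Assumption \eqref{A1} follows from $\mathbf K_0(t)=\int_1^\infty e^{-tx}(x^2-1)^{-1/2}\dd x$. Assumption \eqref{A4} is inherited from $G_\varepsilon$.

If $\bD=\RR^2$, then $K_1=0$. Otherwise $\mathcal H_\varepsilon$ solves $\Delta\mathcal H_\varepsilon=\varepsilon^2\mathcal H_\varepsilon$ in each variable. By the maximum principle,
\[
0\leqslant\mathcal H_\varepsilon(\bx,\by)\leqslant\tfrac1{2\pi}\mathbf K_0\big(\varepsilon\operatorname{dist}(\by,\partial\bD)\big).
\]
The functions $\mathcal H_\varepsilon(\bx,\by)\cos(\sqrt2\,\varepsilon t)$ are thus harmonic on $\bD^2\times\RR\subset\RR^5$, with a $\nu$-integrable bound on each compact set. Their integral against $\nu$ is harmonic, and may be differentiated under the integral sign. Setting $t=0$ shows that $K_1$ is real analytic.

The entries of $M_n$ depend linearly on the kernel, and the bounds above justify Fubini's theorem in their definitions. Hence \eqref{eq:mono} and \eqref{eq:key} hold for $K$. In the factorization
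\[
\mathbf\Delta_n=(B_n-A_n-2\Lambda_n)(B_n-A_n+2\Lambda_n),
\]
the second factor is positive for $n\geqslant2$, and the first is strictly increasing. By Proposition \ref{prop:large}, the first is eventually positive. So $m_*$ is finite, and for $m\geqslant2$ we have $\mathbf\Delta_m>0$ exactly when $m\geqslant m_*$.

Lemma \ref{lem:mono} shows that every $m\geqslant m_*$ is nonresonant, and gives the monotonicity of $\Omega_m^\pm$. We conclude by Theorem \ref{thm:main}(ii) and the analytic part of Theorem \ref{thm:CR}. By local uniqueness, the curves obtained for any admissible weight coincide near the annulus with those for $\varpi_n=e^{|n|}$.
\end{proof}

\subsection{V-states without rotational symmetry}
The case $m=1$ of Theorem \ref{thm:main} has the following consequence.

\begin{proposition}\label{prop:onefold}
Consider the planar gSQG equation with $0<\beta<2$. For all but countably many $b\in(0,1)$, the velocity $\Omega_1^+=(b^{-1}-b)\Lambda_1$ is a simple one-fold bifurcation point. The nearby V-states on its curve are not invariant under any nontrivial rotation of the plane.
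\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:onefold}]
Expanding $|1-be^{i\eta}|^{-\beta}$ as a product of two binomial series shows that $b^{-n}\Lambda_n$ is a power series in $b^2$ with positive coefficients. Also $\Theta_n(b)=b^{-\beta}\Theta_n(1)$ and $\Theta_1=0$. Thus $P_1$ has the roots $0$, which corresponds to translations, and $(b^{-1}-b)\Lambda_1>0$. For $n\geqslant2$,
\[
P_n(\Omega_1^+)=\big(b^{-\beta}\Theta_n(1)-b\Lambda_1\big)\big(b^{-1}\Lambda_1-\Theta_n(1)\big)+\Lambda_n^2 .
\]
If $\beta<1$ we also allow $n=\infty$, with $\Lambda_\infty=0$; this expression then vanishes exactly when $\Omega_1^+\in\cE$.

For fixed $n$, the expression is real analytic in $b\in(0,1)$. As $b\to0$, the product has modulus at least $c_nb^{2-\beta}$, while $\Lambda_n^2=O(b^4)$. So it has at most countably many zeros. Away from all these zeros, Theorem \ref{thm:main}(ii) applies with $\bxi=(1,b)$. The regions enclosed by the two curves have centroids $s/b+o(s)$ and $sb+o(s)$. These are distinct, and a rotation preserving the patch would fix both.
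\end{proof}

\section{More discussion: resonance and exact symmetry}\label{sec:disc}
This section proves Theorem \ref{thm:counter}. Fix $m\geqslant1$ and take
\[
K_0(t)=a^{-1}e^{-at},\qquad K_1=0,\qquad\text{so that }\mu=\delta_a .
\]
All expansions as $b\to0$ are uniform for $a$ in compact subsets of $(0,\infty)$. In the first two subsections, constants are independent of $b$.

\subsection{A resonance between the modes \texorpdfstring{$m$ and $2m$}{m and 2m}}
The functions $\lambda_n$ in \eqref{eq:gn} are entire. They vanish at $0$ for $n\geqslant1$, and
\begin{equation}\label{eq:ell}
\lambda_n'(0)=-2\int_0^{2\pi}\sin\tfrac\eta2\,\cos n\eta\,\dd\eta=\frac8{4n^2-1}\triangleq\ell_n,\qquad n\geqslant0 .
\end{equation}
For $(\rho,\rho')$ near $(0,1)$, expand $K_0\big(\sqrt{\rho^2+\rho'^2-2\rho\rho'\cos\eta}\big)$ in powers of $\cos\eta$. This shows that $\rho^{-n}g_n(\rho,\rho')$ is analytic in $(\rho^2,\rho',a)$. Its value at $(\rho,\rho')=(0,1)$ is
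\begin{equation}\label{eq:chi}
\chi_n\triangleq\frac{2\pi(-1)^n}{n!}\,\frac{\dd^n}{\dd t^n}K_0(\sqrt t)\Big|_{t=1}>0,\qquad \chi_1=\pi e^{-a}.
\end{equation}
The sign comes from the complete monotonicity of $e^{-a\sqrt t}$. Consequently, for fixed $n$,
\[
\Lambda_n=\chi_nb^n\big(1+O(b^2)\big),\qquad
A_n=\pi e^{-a}-(\ell_1-\ell_n)b+O(b^2),\qquad
B_n=\Theta_n(1)+O(b^2).
\]

Consider the real analytic function $Z(a)\triangleq\pi e^{-a}-\Theta_{2m}(1)$. As $a\to0$ it tends to $\pi-\frac83+\ell_{2m}>0$. It is negative for large $a$, because $\Theta_{2m}(1)\geqslant3(1+a^2)^{-1}(4+a^2)^{-1}$ by \eqref{eq:gap}. So it changes sign at some isolated zero. Since $\Theta_n(1)$ increases strictly with $n$, we can choose a compact interval $\mathcal J$ about this zero such that $Z$ has opposite signs at its ends and
\[
\Theta_m(1)<\pi e^{-a}<\Theta_{3m}(1)\qquad\text{for }a\in\mathcal J .
\]
For $a\in\mathcal J$ and small $b$ we have $A_m-B_m\geqslant c$. Hence $\mathbf\Delta_m>0$, and $\Omega_*\triangleq\Omega_m^+=A_m+O(b^{2m})$. It follows that
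\[
\Omega_*-A_{2m}=(\ell_m-\ell_{2m})b+O(b^2),\qquad
\frac{P_{2m}(\Omega_*)}{\Omega_*-A_{2m}}=Z(a)+O(b).
\]
By the intermediate value theorem, for each small $b$ there is $a\in\mathcal J$ with $P_{2m}(\Omega_*)=0$. We make this choice of $a$.

For $3m\leqslant n\leqslant\infty$, monotonicity gives $\Omega_*-A_n\geqslant cb$ and $B_n-\Omega_*\geqslant c$. Also $|\Lambda_n|\leqslant2\pi b$ for all $n\geqslant1$, since $K_0$ is $1$-Lipschitz. So, for small $b$, we have $P_n(\Omega_*)<0$ for all $n\geqslant3m$, and
\begin{equation}\label{eq:resonance}
\Omega_*\notin\cE,\qquad \cN(\Omega_*)\cap m\NN^\star=\{m,2m\}.
\end{equation}
The corresponding eigenvectors of $M_m$ and $M_{2m}$ are $\bxi=(1,\xi_2)$ and $\bze=(\zeta_1,1)$, with
\begin{equation}\label{eq:eigvec}
\xi_2=\frac{\Lambda_m}{\Omega_*-B_m}=O(b^m),\qquad
\zeta_1=-\frac{\Lambda_{2m}}{\Omega_*-A_{2m}}=-\frac{\chi_{2m}\,b^{2m-1}}{\ell_m-\ell_{2m}}\big(1+O(b)\big).
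\end{equation}
Every $M_n$ is symmetric for the bilinear form $[\bh,\bk]\triangleq h_2k_2-h_1k_1$, and for small $b$
\begin{equation}\label{eq:signs}
[\bxi,\bxi]<0<[\bze,\bze].
\end{equation}
Neither $M_m$ nor $M_{2m}$ is scalar. Hence $\Omega_*-M_m$ and $\Omega_*-M_{2m}$ are invertible on the lines $[\cdot,\cdot]$-orthogonal to $\bxi$ and $\bze$, respectively.

\subsection{The quadratic interaction}
For trigonometric polynomials $\bh,\bk,\mathbf f$, put
\[
T(\bh,\bk,\mathbf f)\triangleq\frac1{2\pi}\int_\TT\big[\dd^2\Psi[\mathbf0](\bh,\bk),\mathbf f\big]\,\dd\theta,\qquad \Psi=(\Psi_1,\Psi_2),
\]
and extend $T$ complex trilinearly.

\begin{lemma}\label{lem:cubic}
The form $T$ is symmetric. For small $b$, the number
\[
\Upsilon\triangleq T\big(\bxi e^{im\theta},\bxi e^{im\theta},\bze e^{-2im\theta}\big)
\]
is real and nonzero.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:cubic}]
We differentiate \eqref{eq:dPsi}, allowing directions with nonzero mean. By the Gauss--Green formula, $V_j$ is a boundary integral with kernel $K_0(|z_j(\theta)-z_l(\eta)|)$. These kernels are smooth along trigonometric polynomial directions, by the factorizations in the proof of Proposition \ref{prop:reg}. So the second derivative exists and is symmetric. To first order in $\br$,
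\[
|z_j(\theta)-z_j(\eta)|\simeq2\rho_j\big|\sin\tfrac{\theta-\eta}2\big|\Big(1+\frac{r_j(\theta)+r_j(\eta)}{2\rho_j^2}\Big).
\]
Let $\Gamma^{jl}$ be the Fourier multiplier with the real even symbol
\[
\gamma_n^{jj}\triangleq\frac{\lambda_n'(\rho_j)}{2\rho_j},\qquad
\gamma_n^{jl}\triangleq\frac1{\rho_j}\,\partial_\rho g_n(\rho,\rho_l)\big|_{\rho=\rho_j}\quad(j\neq l).
\]
Then
\[
\dd^2\Psi_j[\mathbf0](\bh,\bk)=(\dd V_j[\mathbf0]\bk)\,h_j+\sum_l(-1)^l\big(k_j\,\Gamma^{jl}h_l+\Gamma^{lj}(h_lk_l)\big).
\]
Use the symmetry in $(\bh,\bk)$ with $\bh$ equal to the constant basis vector $\mathbf e_j$. This gives
\[
\dd V_j[\mathbf0]\bk=\alpha_jk_j+\sum_l(-1)^l\Gamma^{jl}k_l,\qquad
\alpha_j\triangleq\dd V_j[\mathbf0]\mathbf e_j-(-1)^j\gamma_0^{jj}\in\RR .
\]
Therefore $T(\bh,\bk,\mathbf f)$ is the mean value of
\[
\sum_j(-1)^j\alpha_jh_jk_jf_j+\sum_{j,l}(-1)^{j+l}\big(f_jh_j\,\Gamma^{jl}k_l+f_jk_j\,\Gamma^{jl}h_l+h_jk_j\,\Gamma^{jl}f_l\big).
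\]
This expression is symmetric, and it yields
\begin{equation}\label{eq:Ups}
\Upsilon=\sum_j(-1)^j\alpha_j\xi_j^2\zeta_j+\sum_{j,l}(-1)^{j+l}\big(2\gamma_m^{jl}\,\xi_j\zeta_j\xi_l+\gamma_{2m}^{jl}\,\xi_j^2\zeta_l\big).
\end{equation}

For an annulus with arbitrary radii $\rho_1<\rho_2$, we have
\[
V_1=\lambda_1(\rho_1)-\frac{\rho_2}{\rho_1}g_1(\rho_1,\rho_2),\qquad
V_2=\frac{\rho_1}{\rho_2}g_1(\rho_1,\rho_2)-\lambda_1(\rho_2),
\]
and $\dd V_j[\mathbf0]\mathbf e_j=\rho_j^{-1}\partial_{\rho_j}V_j$. Since $\ell_0=-3\ell_1$, formulas \eqref{eq:ell} and \eqref{eq:chi} give, for $n\in\{m,2m\}$,
\begin{gather*}
\alpha_1=-\frac{\ell_1}{2b}+O(1),\qquad \gamma_n^{11}=\frac{\ell_n}{2b}+O(1),\qquad
\gamma_n^{12}=n\chi_nb^{n-2}\big(1+O(b^2)\big),\\
\gamma_n^{21}=O(b^n),\qquad |\alpha_2|+|\gamma_n^{22}|=O(1).
\end{gather*}
By \eqref{eq:eigvec}, the terms of \eqref{eq:Ups} with $j=2$ are $O(b^{2m})$, and $\gamma_m^{12}\zeta_1\xi_2=O(b^{4m-3})$. The remaining terms add up to $(-\alpha_1+2\gamma_m^{11}+\gamma_{2m}^{11})\zeta_1-\gamma_{2m}^{12}$. Hence
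\[
\Upsilon=-\chi_{2m}\,b^{2m-2}\Big(\frac{\ell_1+2\ell_m+\ell_{2m}}{2(\ell_m-\ell_{2m})}+2m+O(b)\Big),
\]
which is negative for small $b$.
\end{proof}

\subsection{Absence of exactly \texorpdfstring{$m$}{m}-fold V-states}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Fix a small $b$ and the corresponding $a$. We work in $\widetilde\bX_m$. By \eqref{eq:resonance}, the kernel of $L_{\Omega_*}$ consists of the pairs
\[
y=2\operatorname{Re}\big(X\bxi e^{im\theta}+Y\bze e^{2im\theta}\big),\qquad X,Y\in\CC .
\]
Let $\Pi$ be the projection onto this space that is orthogonal for $\int_\TT[\cdot,\cdot]\,\dd\theta$. It exists by \eqref{eq:signs}, and it commutes with translations and with every $L_\Omega$. By Proposition \ref{prop:fred} and the observation after \eqref{eq:signs}, $L_{\Omega_*}$ is invertible on $\ker\Pi$.

Put $\delta\triangleq\Omega-\Omega_*$ and $\epsilon\triangleq|X|+|Y|$. By the implicit function theorem, every zero of $F$ near $(\Omega_*,\mathbf0)$ has the form $\br=y+\varphi(\delta,y)$. The map $\varphi$ is real analytic, takes values in $\ker\Pi$, commutes with translations, and is $O(\epsilon^2)$. Pair $\partial_\theta^{-1}F$ with $\bxi e^{-im\theta}$ and with $\bze e^{-2im\theta}$. By Lemma \ref{lem:cubic}, we obtain
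\begin{align}
\delta\,[\bxi,\bxi]\,X+\Upsilon\,\overline XY&=O(|X|\epsilon^2),\label{eq:red1}\\
\delta\,[\bze,\bze]\,Y+\tfrac12\Upsilon X^2&=O(\epsilon^3).\label{eq:red2}
\end{align}
To justify the factor $|X|$ in \eqref{eq:red1}, note that the remainder is real analytic and $O(\epsilon^3)$, uniformly in $\delta$. It is odd in $X$, by equivariance under translation by $\pi/m$.

Suppose that $X\neq0$. After a translation we may assume $X>0$. Since $\delta$ is real, dividing \eqref{eq:red1} by $X$ and conjugating gives $\delta[\bxi,\bxi]=-\Upsilon\overline Y+O(\epsilon^2)$. Inserting this in \eqref{eq:red2}, we find
\[
\Upsilon\Big(\frac{[\bze,\bze]}{-[\bxi,\bxi]}\,|Y|^2+\frac12X^2\Big)=O(\epsilon^3).
\]
By \eqref{eq:signs} and $\Upsilon\neq0$, this is impossible for small $\epsilon>0$. So $X=0$. Then $y$ is $\frac\pi m$-periodic, and hence so is $\br$.
\end{proof}

\begin{remark}\label{rem:degenerate}
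For the same kernels, $A_\infty-B_\infty\to\pi e^{-a}-\lambda_1(1)$ as $b\to0$. Like $Z$, this limit is positive for small $a$ and negative for large $a$. So for every small $b$ there is $a$ with $A_\infty=B_\infty$. These annuli are excluded in \cite{HXXb} and are covered by Theorem \ref{thm:main}.
\end{remark}

\section{Appendix}
We state here the results quoted in the proofs. The first is the lower bound in \cite[Proposition 3.3]{HXXa}, written in the normalization of \cite[Section 3]{HXXb}.

\begin{lemma}\label{lem:HXX}
Let $\phi_n(x)\triangleq\int_0^{2\pi}e^{-2x\sin\frac\eta2}\cos n\eta\,\dd\eta$. For all $n\geqslant1$ and $x>0$,
\[
\phi_n(x)-\phi_{n+1}(x)\geqslant\frac{(2n+1)x}{(n^2+x^2)((n+1)^2+x^2)} .
\]
\end{lemma}

The next theorem is due to Crandall and Rabinowitz \cite{CR71}. For the analytic version see \cite[Theorem 8.3.1]{BT03}.

\begin{theorem}\label{thm:CR}
Let $X,Y$ be Banach spaces, and let $F$ be a $C^1$ map from a neighborhood of $(\Omega_*,0)\in\RR\times X$ to $Y$. Assume that $F(\Omega,0)=0$ and that $\partial_\Omega\partial_xF$ exists and is continuous. Suppose that $\partial_xF(\Omega_*,0)$ has a kernel spanned by $x_0\neq0$, and that its range has codimension one and does not contain $\partial_\Omega\partial_xF(\Omega_*,0)x_0$. Then, near $(\Omega_*,0)$, the zeros of $F$ consist of the line $x=0$ and of a continuous curve $(\Omega(s),sx_0+o(s))$ with $\Omega(0)=\Omega_*$. The curve is real analytic if $F$ is.
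\end{theorem}

The first part of the last theorem is the local, finite-dimensional form of Rabinowitz's theorem \cite{Rab71}. The second follows from the first and from the curve selection lemma for semianalytic sets \cite{Loj65}, applied to $\{f=0,\ |y|^2>0\}$.

\begin{theorem}\label{thm:odd}
Let $\Omega_*$ be a real eigenvalue of odd algebraic multiplicity of a real $d\times d$ matrix $M$. Let $f$ be continuous near $(\Omega_*,0)\in\RR\times\RR^d$, with $f(\Omega,y)=(\Omega-M)y+o(|y|)$ uniformly in $\Omega$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every neighborhood of $(\Omega_*,0)$ contains a compact connected set of zeros of $f$ that contains $(\Omega_*,0)$, is not reduced to this point, and has $y\neq0$ at all its other points.
\item If $f$ is real analytic, there is a real analytic map $s\mapsto(\Omega(s),y(s))$, defined near $s=0$ and equal to $(\Omega_*,0)$ there, such that $f(\Omega(s),y(s))=0$ and $y(s)\neq0$ for small $s>0$.
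\end{enumerate}
\end{theorem}

\end{document}
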